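# Five leaves at the triple collision of two-electron atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations by Lee, Tanner and Choi indicate that, in the classical two-electron atom, the stable manifold of the double escape point reaches the triple collision in five leaves. We prove that there are at least five leaves for every nuclear charge $Z\ge2$, helium included. It follows that near-collinear scattering at zero energy has at least five double ionisation peaks. At negative energy, every finite sequence of leaves is followed by an interval of scattering orbits. For $Z\ge7$ we obtain further connecting orbits, so that five is not an exact count in general. The proofs use no numerical integration.

## I. Introduction

The triple collision organises much of the classical dynamics of two-electron atoms. It enters Wannier's threshold law [1] and the semiclassical theory of doubly excited states [2]. McGehee's scaling [3] replaces it by two fixed points, the triple collision point (TCP) and the double escape point (DEP). Their invariant manifolds have been studied in detail for collinear motion [4,5].

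Choi, Lee and Tanner [6] and Lee, Tanner and Choi [7] extended this study to the whole phase space of zero angular momentum. Their central finding is that the stable manifold of the DEP arrives at the TCP in five leaves. The leaves appear as five peaks in the scattering time. At negative energy they feed a "conveyor belt" between the fixed points, which repeats the peaks on smaller and smaller scales. These findings are numerical and cover $1\le Z\le10$. Later work treated the partition of the zero-energy phase space [8], photoionisation [9] and non-collinear periodic orbits [10]. We know of no proof that any leaf exists other than the one supplied by the Wannier ridge.

Here we prove the following.

* For every $Z\ge2$ there are five disjoint leaves (Theorem 1).
* For every $Z\ge7$ there are additional connections, and some paths across the leaves meet at least seven (Theorem 2). No change in the count was recorded in [7] up to $Z=10$.
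* For $Z\ge2$, near-collinear scattering at $E=0$ has at least five peaks (Theorem 3).
* For $Z\ge2$ and $E<0$, all $5^n$ sequences of $n$ leaves occur, for every $n$ (Theorem 4).

The mechanism is topological. Once binary collisions are regularised, the electrons can become equidistant from the nucleus on two disconnected sets. The collinear orbits leaving the TCP first reach one of them, and the orbits leaving near the Wannier ridge first reach the other. The orbits in between must include some that reach neither. The main estimate shows that every zero-energy orbit on the ridge has transverse conjugate points.

The shooting argument is an instance of Ważewski's principle [11]. Recording crossings of a surface in shape space is modelled on syzygy sequences [12]. Following chains of connections between fixed points is Moeckel's method in the gravitational problem [13,14]. Conjugate points of zero-energy orbits have been studied for the anisotropic Kepler problem in [15].

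Section II gives the equations of motion, Sec. III treats $E=0$, and Sec. IV treats $E<0$. The estimates on the Wannier ridge are proved in two appendices.

## II. Equations of motion

We consider

$$H=\frac{\mathbf p_1^2+\mathbf p_2^2}{2}-\frac Z{r_1}-\frac Z{r_2}+\frac1{r_{12}}=E,\qquad Z\ge1,$$

with zero total angular momentum. Write $r_1=R\cos\alpha$ and $r_2=R\sin\alpha$, and let $\theta$ be the angle between the electrons. We use the scaled momenta and the time $d\tau=R^{-3/2}dt$ of [7], and put $h=RE$ and

$$W=\frac Z{\cos\alpha}+\frac Z{\sin\alpha}-\frac1{\sqrt{1-\sin2\alpha\cos\theta}},\qquad K=\frac{p_\alpha^2}2+\frac{p_\theta^2}{2\sin^2\alpha\cos^2\alpha}.$$

On $\frac12p_R^2+K-W=h$ the motion is given by $\dot R=p_RR$ and

$$\begin{aligned}
\dot\alpha&=p_\alpha,&\dot p_\alpha&=-\tfrac12p_Rp_\alpha-\partial_\alpha(K-W),\\
\dot\theta&=\partial K/\partial p_\theta,&\dot p_\theta&=-\tfrac12p_Rp_\theta+\partial_\theta W,\\
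\dot h&=p_Rh,&\dot p_R&=K+h .
\end{aligned}\tag{1}$$

Both electron–nucleus collisions are removed by a Levi-Civita double cover of the shape sphere (compare [16]),

$$\zeta^2=e^{i\theta}\tan\alpha .$$

The shape metric $d\alpha^2+\sin^2\alpha\cos^2\alpha\,d\theta^2$ is $\varrho$ times the round metric of the $\zeta$-sphere, where

$$\varrho=\frac{|\zeta|^2(1+|\zeta|^2)^2}{(1+|\zeta|^4)^2},\qquad
\varrho W=\frac{(1+|\zeta|^2)^2}{(1+|\zeta|^4)^{3/2}}\left(Z+Z|\zeta|^2-\frac{|\zeta|^2}{|1-\zeta^2|}\right).$$

Both functions are real analytic on the sphere, except that $\varrho W\to-\infty$ at the electron–electron collisions $\zeta=\pm1$. Let $\eta$ be the momentum conjugate to $\zeta$, with norm taken in the round metric, and let

$$F=\tfrac12|\eta|^2+\varrho\,(\tfrac12p_R^2-h)-\varrho W .$$

With $d\tau=\varrho\,d\sigma$, the system (1) becomes

$$\frac{d\zeta}{d\sigma}=\partial_\eta F,\quad
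\frac{d\eta}{d\sigma}=-\partial_\zeta F-\tfrac12\varrho p_R\eta,\quad
\frac{dp_R}{d\sigma}=\tfrac12|\eta|^2+\varrho h,\quad
\frac{dh}{d\sigma}=\varrho p_Rh. \tag{2}$$

This is an analytic vector field on the five-dimensional manifold $\mathcal M=\{F=0\}$. The physical phase space is the quotient by $\zeta\to-\zeta$.

The motion at $E=0$ takes place on $\mathcal M_0=\{h=0\}$. There $0\le dp_R/d\sigma\le\max\varrho W$, and the sets $|p_R|\le\text{const}$ are compact. The flow on $\mathcal M_0$ is therefore complete.

We call the set $r_1=r_2$, that is $|\zeta|=1$, the *diagonal*. The points $\zeta=\pm1$ cut it into two components

$$\Sigma_\pm=\{|\zeta|=1,\ \pm\operatorname{Im}\zeta>0\}.$$

Let $x=\pi/4-\alpha$. The exchange symmetry $x\to-x$ makes $\partial_\alpha(K-W)$ odd in $x$. Near the diagonal we therefore have, exactly,

$$\frac d{d\tau}\left(\sqrt R\,\dot x\right)=\sqrt R\,Q\,x, \tag{3}$$

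with $Q$ a smooth function on phase space. On the diagonal,

$$Q=6\sqrt2\,Z+\frac{\cos\theta}{\sqrt2\,|\sin(\theta/2)|^3}-16p_\theta^2. \tag{4}$$

We shall often use the following consequence of (3): *while $Q>0$, the function $|x|$ increases strictly once $x\dot x\ge0$, unless $x\equiv0$.* The same holds in reversed time.

## III. Dynamics for $E=0$

### A. Fixed points and invariant subspaces

Fixed points of (2) have $\eta=0$, $h=0$ and $dW=0$. The condition $\partial_\theta W=0$ requires $\theta=0$ or $\pi$. For $\theta=0$, the function $W$ is strictly monotone on each side of $\alpha=\pi/4$. For $\theta=\pi$, its only critical point is a minimum at $\alpha=\pi/4$.

There are thus four fixed points, all at $\zeta=\pm i$. They are the two copies $T_\pm$ of the TCP, with $p_R=-P_0$, and the two copies $D_\pm$ of the DEP, with $p_R=P_0$. Here $P_0^2=\sqrt2(4Z-1)$. At all four points $Q>0$.

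Two invariant subspaces will be needed:

* the collinear $eZe$ space $\mathcal C$, in which $\zeta$ moves along the imaginary axis;
* the Wannier ridge (WR), $x=\dot x=0$.

For $h<0$ they intersect in the Wannier orbit (WO), which runs from the DEP to the TCP. Orbits off the WR cross the diagonal transversally.

The eigenvalues at the TCP are [1,7]

$$\frac{P_0}4\left(1\pm\sqrt{\frac{100Z-9}{4Z-1}}\right),\qquad
\frac{P_0}4\left(1\pm\sqrt{\frac{4Z-9}{4Z-1}}\right),\qquad -P_0 .$$

They belong to the directions $x$, $\theta$ and $h$ respectively, and change sign at the DEP. The stable manifold $S_T$ of the TCP and the unstable manifold $U_D$ of the DEP are two-dimensional and lie in $\mathcal C$. The manifolds $U_T$ and $S_D$ are three-dimensional and lie in $\mathcal M_0$.

**Lemma 1.** *An orbit in $\mathcal M_0$ either converges to a fixed point or reaches $p_R>P_0$. In the second case it never meets the diagonal again, and one electron escapes.*

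*Proof.* By (2), $p_R$ is strictly increasing except at fixed points. If it is bounded above, the limit set is compact and connected and consists of fixed points. It is then a single point.

On the diagonal we have $p_R^2\le2W\le P_0^2$, so an orbit with $p_R>P_0$ stays away from it. Such an orbit has $p_R\to\infty$. Hence $W\to\infty$ and $\min(r_1,r_2)/R\to0$.

Finally, $R\to\infty$. Otherwise, since $dR/dt=p_R/\sqrt R$, the physical time would stay bounded while $R\,dR/dt=\sum r_i\,dr_i/dt$ diverged. This is impossible, because the outer electron feels a bounded force and the inner one has $dr/dt=O(r^{-1/2})$. ∎

In the second case we say that the orbit *escapes*, and its *fate* is the label, 1 or 2, of the outer electron. The points of each fate form an open subset of $\mathcal M_0$. Orbits converging to $D_\pm$ describe double ionisation.

Choose a small analytic sphere $\mathcal S$ around $T_+$ in its unstable manifold, transverse to the flow and invariant under $x\to-x$. Its points label the orbits leaving $T_+$. The WR meets $\mathcal S$ in a circle, the *equator*. The two collinear orbits meet it in the *poles*.

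Off the equator, $x$ does not vanish on $\mathcal S$ or at any earlier time. Indeed, by (3), $|x|$ would otherwise grow backwards in time. We call the hemisphere $x>0$ northern. A *meridian* is any continuous path in $\mathcal S$ from one pole to the other.

The object of study is the set of connections from the TCP to the DEP,

$$\Gamma=\mathcal S\cap S_D .$$

By Lemma 1, it is compact and contains the equator. By a *leaf* we mean a Jordan curve in $\Gamma$ that separates the poles.

### B. Crossings of the diagonal

To a point of $\mathcal M_0$ off the diagonal we assign a *word* in the letters $+$ and $-$. It lists the successive crossings of $\Sigma_+$ and $\Sigma_-$ by the forward orbit. By transversality, beginning with a given finite word is an open condition.

**Lemma 2.** *Let $y\in\mathcal M_0$ lie off the diagonal.*

*(a) If $y$ escapes, all nearby points escape with the same word and the same fate.*

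*(b) If $y$ converges to $D_\pm$, its word $\omega$ is finite. Each nearby point either has the word $\omega$, or has the word $\omega\pm$ and escapes. Nearby points that do not escape converge to the same point $D_\pm$.*

*Proof.* Part (a) follows from Lemma 1 and transversality.

For (b), take a small neighbourhood $N$ of $D_\pm$ in which $Q>0$ and which misses $\Sigma_\mp$. We claim that an orbit passing close enough to $D_\pm$ remains in $N$ as long as $p_R\le P_0$. If not, there are orbit segments starting ever closer to $D_\pm$ and reaching $\partial N$ with $p_R\le P_0$. Their durations diverge. A limit of their end points has $p_R\equiv P_0$ on its backward orbit, so it is a fixed point on $\partial N$. This is a contradiction.

Consequently all later crossings occur in $N$. By (3), there is at most one, and after it the orbit cannot converge to $D_\pm$. Apply this to $y$ and its neighbours, after a fixed time that brings them close to $D_\pm$. ∎

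We now find the first letter at the poles and near the equator.

**Lemma 3.** *The words of the poles begin with $-$.*

*Proof.* Take the north pole, whose orbit starts at $\zeta=i$ and moves towards $\zeta=0$. In $\mathcal C$ we have $2W\ge P_0^2$, so $p_\alpha\ne0$ while $|p_R|<P_0$. During this time $\zeta$ moves monotonically along the segment from $i$ to $-i$.

On this segment

$$W\le\frac{2\sqrt2Z}{\sin2\alpha}\le\frac{\pi Z}{\sqrt2\,\alpha},\qquad dp_R=\tfrac12|p_\alpha|\,|d\alpha| .$$

The total increase of $p_R$ along it is therefore at most

$$\int_0^{\pi/4}\sqrt{2W}\,d\alpha\le\pi\sqrt{\sqrt2\,Z}<2P_0 .$$

The last inequality is $\pi^2Z<16Z-4$. Thus $p_R$ stays below $P_0$ by a fixed amount. By Lemma 1, the orbit must reach $\zeta=-i$, which lies on $\Sigma_-$. ∎

Associated with (3) along an orbit is the quadratic form

$$I[f]=\int\sqrt R\,(\dot f^2+Qf^2)\,d\tau .$$

A *brake orbit* on the WR is one that passes through $p_R=p_\theta=0$.

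**Proposition 4.** *(a) Let $Z\ge2$. On every non-constant WR orbit in $\mathcal M_0$ there is a compactly supported $f$ with $I[f]<0$.*

*(b) Let $Z\ge7$. On a brake orbit there are two such functions, supported before and after the brake point respectively.*

The proofs are given in Appendices A and B.

**Corollary 5.** *For $Z\ge2$, all points of $\mathcal S$ near the equator but not on it have words beginning with $+$. For $Z\ge7$, those near a brake orbit have words beginning with $++$.*

*Proof.* Fix a point of the equator and a function $f$ from Proposition 4. The inequality $I[f]<0$ persists along nearby orbits. If $x$ had no zero on an interval containing the support of $f$, then (3) would give

$$I[f]=\int\sqrt R\,x^2\left[\frac d{d\tau}\frac fx\right]^2d\tau\ge0 .$$

So $x$ has a zero there, necessarily after the orbit has passed $\mathcal S$. Up to that time the orbit stays close to the WR orbit, which lies in $\Sigma_+$. All its crossings so far are therefore on $\Sigma_+$. Two functions with disjoint supporting intervals give two crossings. ∎

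### C. The stable manifold of the DEP

Let $\Gamma_1$ and $\Gamma_2$ be the sets of northern points with empty word that converge to $D_-$ and $D_+$ respectively. Let $\Gamma_5$ and $\Gamma_4$ be their mirror images in the south. Let $\Gamma_3$ be the rest of $\Gamma$; it contains the equator. On the orbits through $\Gamma_1,\Gamma_2,\Gamma_4,\Gamma_5$, the same electron is the outer one at all times.

**Theorem 1.** *Let $Z\ge2$. The five disjoint sets $\Gamma_j$ are compact, and each contains a leaf.*

*They have arbitrarily small open neighbourhoods $V_j\subset\mathcal S$, with disjoint closures, that have the following property. For each $j$, every meridian contains a subpath in $\overline V_j$ whose ends lie on $\partial V_j$ and have different fates.*

*Proof.* By Lemma 2, the sets $\Gamma_1$ and $\Gamma_2$ are open in $\Gamma$ and closed in the open northern hemisphere. By Corollary 5, they stay away from the equator. Hence all five sets are compact.

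Let $O_\pm$ be the open set of northern points whose word begins with $\pm$. The north pole lies in $O_-$, and a collar of the equator lies in $O_+$. A northern boundary point of $O_\pm$ has empty word, since $O_+$ and $O_-$ are open and disjoint. It does not escape, by Lemma 2(a). It converges to $D_\pm$, by Lemma 2(b). Thus, within the northern hemisphere,

$$\partial O_-\subset\Gamma_1,\qquad\partial O_+\subset\Gamma_2. \tag{5}$$

A meridian must leave $O_-$ and enter $O_+$, so $\Gamma_1$ and $\Gamma_2$ each separate the poles. By symmetry so do $\Gamma_4$ and $\Gamma_5$, and $\Gamma_3$ does because it contains the equator.

We next extract Jordan curves. By the proof of Lemma 2, $\Gamma$ is locally the preimage under the flow of the local stable manifold of $D_+$ or $D_-$. It is therefore an analytic subset of $\mathcal S$. It is a proper subset, since $\mathcal S$ is connected and $\Gamma$ is not. A compact proper analytic subset of a connected analytic surface can be triangulated as a finite graph [17]. Each $\Gamma_j$ is a union of components of this graph. A finite graph in the sphere that separates two points contains a cycle separating them. This gives the leaves.

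For the last statement, use Lemma 2(b) to choose the $V_j$ so small that:

* in $\overline V_1$ the only words are the empty word and $-$;
* in $\overline V_2$ the only words are the empty word and $+$;
* $V_5$ and $V_4$ are their mirror images, and none of these four sets contains a pole.

By (5), the complement of $V_1\cup V_2\cup V_4\cup V_5$ is the disjoint union of five compact sets:

* $K_0$, its northern points with first letter $-$;
* $K_1$, its northern points with empty word;
* $K_2$, the equator and its points with first letter $+$;
* $K_3$ and $K_4$, the mirror images of $K_1$ and $K_0$.

In the chain

$$K_0,\ \overline V_1,\ K_1,\ \overline V_2,\ K_2,\ \overline V_4,\ K_3,\ \overline V_5,\ K_4,$$

each set meets only its neighbours. A meridian runs from one end of the chain to the other. It therefore has, for each inner member, a subpath in that member joining its two neighbours.

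On $\partial V_1$ and $\partial V_2$ the empty word gives fate 1 and a word of one letter gives fate 2. On $\partial V_4$ and $\partial V_5$ the fates are reversed. This proves the claim for $j\ne3$.

The subpath in $K_2$ joins a point of $\partial V_2$ with fate 2 to a point of $\partial V_4$ with fate 1. The set $K_2\setminus V_3$ misses $\Gamma$, so it is the union of two disjoint compact sets, one of each fate. The subpath must pass from one to the other through $V_3$. ∎

The set $\Gamma_3$ is not always just the equator.

**Theorem 2.** *Let $Z\ge7$. Each hemisphere contains connections from $T_+$ to $D_+$ that cross the diagonal exactly once. A meridian that meets the equator only at a brake orbit contains at least seven points of $\Gamma$.*

*Proof.* The northern points with words beginning with $++$ form an open set. By Lemma 2, its boundary in the open hemisphere consists of points with word $+$ that converge to $D_+$. The northern part of the meridian starts outside this set by Lemma 3, and enters it by Corollary 5. It therefore meets the boundary. The same happens in the south. These two points lie in $\Gamma_3$ but off the equator, so they are additional to the five found in Theorem 1. ∎

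### D. Scattering signal for $E=0$

We use the following standard consequence of the Hartman–Grobman theorem.

*Passage property.* Fix a small sphere in the unstable manifold of a hyperbolic fixed point, and a section through this sphere transverse to the flow. An orbit starting near a given compact subset of the stable manifold either stays near the fixed point and converges to it, or reaches the section. In the second case the arrival point depends continuously on the starting point. It approaches the sphere as the starting point approaches the compact set.

From now on we identify $\zeta$ with $-\zeta$. A *near-collinear family* is a continuous family of paths $\gamma_\epsilon:[-1,1]\to\mathcal M$, $\epsilon\ge0$, such that:

* $\gamma_0$ lies in $\mathcal C$ and crosses $S_T$ transversally within $\mathcal C$ at the parameter value $0$;
* $\gamma_\epsilon$ is disjoint from $\mathcal C$ for $\epsilon>0$.

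In the scattering problem of [7], the path parameter is the phase of the bound electron. The value $0$ marks the triple collision dip, and $\epsilon$ measures the departure from collinear incidence.

Call a path in $\mathcal M$ a *$\delta$-meridian* if it is uniformly within $\delta$ of a meridian.

**Lemma 6.** *Let $\gamma_\epsilon$ be a near-collinear family, and let $\delta,\ell>0$. For all small $\epsilon>0$, the flow carries a subpath of $\gamma_\epsilon|_{[-\ell,\ell]}$ to a $\delta$-meridian disjoint from $\mathcal C$.*

*Proof.* Take $\ell_1\le\ell$ small. The points $\gamma_0(\pm\ell_1)$ lie on opposite sides of $S_T$ in $\mathcal C$, so they leave the TCP near opposite poles. The same holds for $\gamma_\epsilon(\pm\ell_1)$ when $\epsilon$ is small. For $\epsilon>0$ the path misses $S_T\subset\mathcal C$. By the passage property, its image is a continuous path close to $\mathcal S$. Projecting this image to $\mathcal S$ and adjusting the ends gives a nearby meridian. ∎

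**Theorem 3.** *Let $Z\ge2$, let $\gamma_\epsilon$ be a near-collinear family in $\mathcal M_0$, and let $\ell>0$. For all small $\epsilon>0$, the interval $[-\ell,\ell]$ contains five disjoint subintervals, at the two ends of each of which different electrons escape. Each subinterval contains an orbit leading to double ionisation.*

*Proof.* Fix neighbourhoods $V_j$ as in Theorem 1. The sets $\partial V_j$ are compact and all their points escape. Their fates are therefore unchanged under displacements in $\mathcal M_0$ smaller than some $\delta$. Lemma 6 and Theorem 1 now give the five subintervals.

The two fates are disjoint open conditions, so each subinterval contains a point with neither. By Lemma 1, its orbit converges to a fixed point. This is not the TCP, because the orbit is not collinear. ∎

## IV. Dynamics for $E<0$

For $E<0$ the DEP cannot be reached. Orbits that come close to it can instead fall back along the WO. We show that this return produces five new meridians from a given one.

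**Lemma 7.** *Let $Z\ge2$. For every $\delta'>0$ there is $\delta>0$ with the following property. Every $\delta$-meridian in $\{h<0\}\setminus\mathcal C$ has five disjoint subpaths, the $j$th within $\delta'$ of $\Gamma_j$. The flow carries each of them past the DEP and along the WO to a $\delta'$-meridian in $\{h<0\}\setminus\mathcal C$.*

*Proof.* Take a small circle around the DEP in $U_D$. Its part with $h\le0$ is an arc $J$. The ends of $J$ lie in $\mathcal M_0$ and have different fates. The arc meets the WO in one point $o$. By (3), we have $x\dot x>0$ on $J\setminus\{o\}$, and $x$ changes sign at $o$.

*From the DEP to the TCP.* Let $J_0\subset J$ be a short arc around $o$. Its orbits follow the WO to the TCP. By (4), $Q>0$ near the closure of the WO. Hence $|x|$ keeps increasing on the orbits through the two ends of $J_0$. These orbits are collinear, so they leave the TCP near the poles, and they do so with opposite signs of $x$.

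We apply the passage property at $o\in S_T$. If $J_0$ is short enough, every path that is disjoint from $\mathcal C$ and runs sufficiently close to $J_0$ from end to end is carried to a $\delta'$-meridian. There is a $\delta_1>0$ such that a path has a subpath of this kind whenever it is disjoint from $\mathcal C$, lies within $\delta_1$ of $J$, and joins the $\delta_1$-neighbourhoods of the two ends of $J$.

*From the TCP to the DEP.* We apply the passage property to the compact set $\Gamma\subset S_D$. Choose the $V_j$ of Theorem 1 so small that two conditions hold:

* points with $h<0$ sufficiently near $\overline V_j$ leave the DEP within $\delta_1$ of $J$;
* points of $\partial V_j$ leave within $\delta_1/2$ of the end of $J$ that has their fate.

The second condition can be met because $\partial V_j\subset\mathcal M_0\setminus S_D$. By compactness it extends, with $\delta_1$ in place of $\delta_1/2$, to points within some distance $\delta$ of $\partial V_j$.

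After decreasing $\delta$ if necessary, Theorem 1 gives five disjoint subpaths of any $\delta$-meridian in $\{h<0\}\setminus\mathcal C$. They miss $S_D$ because $h<0$. Each is therefore carried continuously to a path that runs along $J$ from one end to the other. The first step now applies, since $\{h<0\}\setminus\mathcal C$ is invariant. ∎

**Theorem 4.** *Let $Z\ge2$ and let $\gamma_\epsilon$ be a near-collinear family with $E<0$. Fix $n\ge1$ and $\delta_0>0$. For all small $\epsilon>0$ there are $5^n$ disjoint parameter intervals, indexed by $(j_1,\dots,j_n)\in\{1,\dots,5\}^n$, whose orbits make $n$ successive circuits from the TCP past the DEP and back along the WO. On the $i$th circuit they leave the TCP within $\delta_0$ of $\Gamma_{j_i}$.*

*Proof.* Apply Lemma 7 with $\delta'=\delta_0$ to obtain a number $\delta\le\delta_0$. Apply it again with this number as $\delta'$, and so on, $n$ times in all. Lemma 6 supplies a $\delta$-meridian for the last value of $\delta$. Each circuit then replaces every interval by five disjoint subintervals. ∎

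## V. Conclusions

The five leaves have a simple origin. One is the Wannier ridge. In each hemisphere, two more bound a band of orbits in which the outer electron never becomes the inner one. This band must exist because the orbits on its two sides reach different components of the diagonal. The argument holds for all $Z\ge2$, and it accounts for five peaks in near-collinear scattering and for their repetition to any finite depth.

The counts are lower bounds. Theorem 2 shows that there are further connections for $Z\ge7$, and we do not know whether helium has any. We have not proved that $U_T$ and $S_D$ meet transversally. The five-leaf theorem does not cover $1\le Z<2$. In Theorem 4 the admissible $\epsilon$ depends on $n$, so the infinite symbolic dynamics proposed in [7] is not established here.

## Appendix A: Conjugate points on the Wannier ridge

We prove Proposition 4(a). All decimals in the polynomials below are exact.

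### 1. A test function

Put $k=4Z$ and $\phi=\theta/2\in(0,\pi)$, and write

$$s=\sin\phi,\quad c=\cos\phi,\quad u=1/s,\quad U=k-u,\quad v=2^{1/4}p_R,\quad w=2^{5/4}p_\theta .$$

Replace $\tau$ by $2^{-1/4}\tau$, keep its name, and denote the new derivative by a prime. On the WR at $E=0$, the system (1) reads

$$\phi'=w,\quad v'=\tfrac12w^2,\quad w'=-\tfrac12vw+cu^2,\quad R'=vR,\quad v^2+w^2=2U. \tag{A1}$$

Up to a positive factor,

$$I[f]=\int R^{1/2}\left(f'^2+\tilde Qf^2\right)d\tau,\qquad\tilde Q=3k+u^3-2u-4w^2 .$$

Define

$$Y=s(w^2-U)-cvw,\qquad B=c(w^2-U)+svw,\qquad A=Y-1 .$$

The quantity $A$ is the component of an electron's Runge–Lenz vector normal to the symmetry axis. From these definitions and (A1),

$$Y^2+B^2=U^2,\quad w^2-U=cB+sY,\quad vw=sB-cY,\quad A'=wcu-vc^2u^2. \tag{A2}$$

For $f_0=s/R$, differentiation gives

$$f_0''+\tfrac12vf_0'=\frac{-2sw^2+sU-2cvw+u^2-1}{R}=\tilde Qf_0+\frac{2A}R .$$

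Integrating by parts, we obtain

$$I[\chi f_0]=\int R^{-3/2}\left(s^2\chi'^2-2\chi^2sA\right)d\tau. \tag{A3}$$

The WR is compact at $E=0$, and $R$ grows exponentially at both ends of each non-constant orbit. We may therefore let $\chi$ tend to 1 through cut-off functions. It remains to prove

$$\int_{-\infty}^{\infty}R^{-3/2}sA\,d\tau>0. \tag{A4}$$

### 2. An identity

Let $\Delta g=g'-\frac32vg$, so that $R^{-3/2}\Delta g=(R^{-3/2}g)'$. For functions $a(s)$ and $b(s)$, equations (A1) and (A2) give

$$\begin{aligned}
\Delta(va)={}&-aU+(2a+sa_s)\,cB+(2sa-c^2a_s)Y,\\
\Delta(wcb)={}&b(u^2-1)+(c^2b_s-sb)U+(c^2b_s-3sb)\,cB\\
&+\left[sc^2b_s+(2-3s^2)b\right]Y .
\end{aligned}\tag{A5}$$

For $q=vs+wc$ we find

$$\Delta q=u^2-1-2sU+Y,\qquad qY'=ucB+(u^2-1)Y .$$

Combining these with (A5) for $a=-2u$ gives

$$\Delta(Yq-2uv)=A^2-2ksA+2U(u-s)-3-ucB. \tag{A6}$$

Now take $g=Yq-2uv+va+wcb$ with

$$a=3.6-3.1s-1.2s^2+1.1s^3,\qquad b=0.3-2.2s+1.1s^2 .$$

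Adding (A5) and (A6), we obtain

$$(2k-3)sA+\Delta g=A^2+mY+3s-3+b(u^2-1)+nU+d\,(U-cB),$$

where

$$m=3.7-9.1s^2+4s^3,\qquad n=u-0.8-5s+9.6s^2-4.4s^3,\qquad d=u(1-s)(1-2s)^2 .$$

Here $d\ge0$, and $cB\le U$ by (A2). Also $A^2+mY=A^2+mA+m\ge1-\frac14(m-2)^2$. Hence

$$(2k-3)sA+\Delta g\ge G:=nU+0.3u^2-2.2u-1.2+5.2s-1.1s^2-\tfrac14(m-2)^2. \tag{A7}$$

The function $g$ is bounded, so $R^{-3/2}\Delta g$ integrates to zero over the orbit. Thus (A4) follows once we show that $G>0$.

### 3. Positivity of $G$ for $k\ge8$

We have $U\ge\max(0,8-u)$. Since $u\ge2-s$,

$$n\ge1.2-6s+9.6s^2-4.4s^3 .$$

This cubic has derivative $-1.2(1-s)(5-11s)$, and its value at $s=5/11$ exceeds $0.04$. So $n>0$ throughout.

*The range $s\le0.4$.* Here $|m-2|\le1.7$, and

$$n-(u-1.6)\ge0.8-5s+7.84s^2>0 .$$

Therefore

$$G\ge U(u-1.6)+\rho,\qquad\rho=0.3u^2-2.2u-1.93+\frac{4.7}u. \tag{A8}$$

For $u\ge8$, the function $\rho$ is increasing and $\rho(8)=0.2575$. For $2.5\le u\le8$, the function $(8-u)(u-1.6)+\rho$ is concave, with end values $1.275$ and $0.2575$. Hence $G>0$.

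*The range $0.4\le s\le1$.* Since $m(\frac12)=1.925$ and $|m_s|<7$, we have

$$\tfrac14(m-2)^2\le12.25\,(s-\tfrac12)^2+0.14 .$$

Inserting this and $U\ge8-u$ into (A7) gives

$$G\ge(6.6u-0.7u^2)-5.81-32.15s+67.85s^2-35.2s^3 .$$

The bracket is a convex function of $s$ on this range. It lies above its tangents $18-15.2s$ and $11.1-5.2s$, taken at $s=\frac12$ and $s=1$. Thus $G$ is bounded below by both of

$$\begin{aligned}
G_1&=12.19-47.35s+67.85s^2-35.2s^3,\\
G_2&=5.29-37.35s+67.85s^2-35.2s^3 .
\end{aligned}$$

The derivative of $G_1$ has negative discriminant, so $G_1$ is decreasing, and $G_1(0.7)=0.2179$. This covers $[0.4,0.7]$. The function $G_2$ is concave on $[0.7,1]$, with end values $0.3179$ and $0.59$. This covers the rest. ∎

## Appendix B: The brake orbit

We prove Proposition 4(b), so now $k\ge28$. By reflection we may assume $\phi<\pi/2$ at the brake point. Place this point at $\tau=0$, where $v=w=0$, $s=1/k$ and $A=-1$, and normalise $R(0)=1$.

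The orbit is reversible about $\tau=0$. It therefore suffices to find a $\chi$ on $[0,\infty)$ with $\chi(0)=0$ that makes (A3) negative. Such a test function can then be approximated by ones compactly supported in $(0,\infty)$.

Consider the first arc of the orbit, on which $s$ increases to $0.4$ and $\phi<0.42$. On it, $dv/d\phi=w/2\le\sqrt{U/2}$ and $U$ is increasing. Hence $0\le v\le\frac12\phi\sqrt{2U}$, and

$$w^2\ge2U(1-\phi^2/4),\qquad\frac{d\log R}{d\phi}=\frac vw\le0.52\,\phi,\qquad R^{-3/2}\ge0.93. \tag{B1}$$

Let $\tau_1$ be the time on this arc at which $s=e/k$, where $e$ is Euler's number. By (A2), $dA/d\phi\le cu$. So $A\le-1+\log(ks)\le0$ on $[0,\tau_1]$. Take

$$\chi(\tau)=\frac{\int_0^\tau u^2\,d\tau}{\int_0^{\tau_1}u^2\,d\tau}\quad(\tau\le\tau_1),\qquad\chi=1\quad(\tau\ge\tau_1).$$

Since $R\ge1$ and $w'\le u^2$, equation (A3) gives

$$I[\chi f_0]\le\frac1{w(\tau_1)}-2\int_0^\infty R^{-3/2}sA\,d\tau. \tag{B2}$$

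At $\tau_1$ we have $\phi<0.1$ and $U=k(1-1/e)$. By (B1), the first term of (B2) is less than $1.26/\sqrt{2k}$.

For the second term, note that $g$ vanishes at the brake point. From (A7), (B1), $G>0$ and $d\tau\ge ds/\sqrt{2U}$, we get

$$(2k-3)\int_0^\infty R^{-3/2}sA\,d\tau\ge0.93\int_{1/k}^{0.4}\frac{G\,ds}{\sqrt{2U}}=0.93\sqrt{2k}\int_0^{t_1}s^2G\,dt .$$

In the last step we substituted $s=1/[k(1-t^2)]$, with $t_1=\sqrt{1-2.5/k}$. By (A8),

$$s^2G\ge(k-1.4)s-1.6ks^2-0.7 .$$

Put $\Lambda=\operatorname{artanh}t_1$, which exceeds $1.87$ for $k\ge28$. Then

$$\int_0^{t_1}s\,dt=\frac\Lambda k,\qquad\int_0^{t_1}ks^2\,dt=\frac{t_1}5+\frac\Lambda{2k},$$

and so

$$\int_0^{t_1}s^2G\,dt\ge\left(1-\frac{2.2}k\right)\Lambda-1.02\,t_1>0.70 .$$

The term subtracted in (B2) therefore exceeds $1.30/\sqrt{2k}$, and $I[\chi f_0]<0$. ∎
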